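\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title{Tracial stability for exact $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hadwin and Shulman characterized matricial tracial stability of tracially nuclear $C^*$-algebras by an approximation property of traces. We extend their theorem in two directions. The algebra may belong to a class containing all exact and all tracially nuclear $C^*$-algebras. The targets may be matrix algebras, simple $C^*$-algebras of real rank zero, all $C^*$-algebras of real rank zero, or all $C^*$-algebras. In particular, an algebra in this class is $C^*$-tracially stable if and only if its traces are limits of matricial traces and its finite-dimensional representations are approximately null-homotopic. We also show that the criteria fail for general $C^*$-algebras, and that matricial and $W^*$-factor tracial stability differ for exact ones.
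\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

A system of relations is stable if its approximate solutions lie near exact ones. Whether this happens depends on how errors are measured. Almost commuting unitary matrices can be far from commuting ones in the operator norm \cite{Vo}, but not in the normalized Hilbert--Schmidt norm \cite{HL}. It also depends on the algebras in which solutions are sought.

Hadwin and Shulman \cite{HS} studied this question for the seminorms $\|b\|_2=\rho(b^*b)^{1/2}$ given by traces $\rho$. For a class $\mathcal C$ of unital $C^*$-algebras, they call a separable unital $C^*$-algebra $A$ \emph{$\mathcal C$-tracially stable} if all homomorphisms from $A$ to tracial ultraproducts of members of $\mathcal C$ lift. The classes of matrix algebras, of factors, of algebras of real rank zero and of all $C^*$-algebras give \emph{matricial}, \emph{$W^*$-factor}, \emph{RR0-} and \emph{$C^*$-tracial stability}.

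Call a trace $\tau$ on $A$ \emph{approximable} if there are unital representations $\sigma_n:A\to M_n$, for all large $n$, such that
\[
\tau(a)=\lim_{n\to\infty}\tr(\sigma_n(a)),\qquad a\in A.
\]
The main theorem of \cite{HS}, Theorem 3.10, concerns \emph{tracially nuclear} algebras, those whose traces all generate hyperfinite von Neumann algebras. For these, matricial tracial stability, $W^*$-factor tracial stability and approximability of all traces are equivalent. For arbitrary targets, \cite[Theorem 5.3]{HS} settles the commutative case: $C^*$-tracial stability of $C(X)$ is equivalent to approximate path-connectedness of $X$.

The trace criterion has become the standard tool for Hilbert--Schmidt stability of amenable groups \cite{HS2,ES,LV}. Dogon and Vigdorovich \cite{DV} proved a version for arbitrary groups, in which only approximate representations with a hyperfinite limit are required to lift. Permanence results for von Neumann and real rank zero targets appear in \cite{At,IS,Sp}. To our knowledge, neither RR0- nor $C^*$-tracial stability has been characterized for noncommutative nuclear algebras.

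We give such characterizations for \emph{tracially exact} algebras. This class, defined in section 2, contains all exact and all tracially nuclear $C^*$-algebras. Call $A$ \emph{matricially connected} if every unital homomorphism from $A$ to a finite-dimensional $C^*$-algebra $F$ is a pointwise limit of homomorphisms $A\to F$, each homotopic to a homomorphism with range $\C1_F$.

\medskip
\noindent\textbf{Main Theorem} (Theorems \ref{matricial}, \ref{RR0} and \ref{Cstar}). \textit{Let $A$ be a separable unital tracially exact $C^*$-algebra with at least one trace.}
\begin{enumerate}
\item \textit{$A$ is matricially tracially stable if and only if all its Connes embeddable traces are approximable.}
\item \textit{$A$ is tracially stable for the class of simple $C^*$-algebras of real rank zero if and only if all its traces are approximable.}
\item \textit{$A$ is RR0-tracially stable if and only if all its traces are approximable and it has a one-dimensional representation.}
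\item \textit{$A$ is $C^*$-tracially stable if and only if all its traces are approximable and it is matricially connected.}
\end{enumerate}
\medskip

Finite factors are simple and have real rank zero, so (1) and (2) contain \cite[Theorem 3.10]{HS}. Part (4) contains \cite[Theorem 5.3]{HS}. It can be viewed as a tracial counterpart of Thiel's theorem that projectivity is semiprojectivity together with contractibility \cite{Thiel}.

Part (1) is the easiest. For exact algebras it follows by combining the argument of \cite{HS} with Brown's theorem that their amenable traces are hyperfinite \cite{Br}. The other parts must also deal with traces that are not embeddable, which matrices cannot detect. This is done by the following result.

\medskip
\noindent\textbf{Theorem \ref{necessary}.} \textit{A tracially exact $C^*$-algebra that is tracially stable for the class of simple $C^*$-algebras of real rank zero is tracially nuclear.}
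\medskip

The proof uses a variant, for a single trace, of the recent theorem that exact $C^*$-algebras with the local lifting property are nuclear \cite{L1,L2}.

The next two results mark the limits of the theorem.

\medskip
\noindent\textbf{Theorem \ref{notfactor}.} \textit{There is a separable unital exact $C^*$-algebra that is matricially tracially stable but not $W^*$-factor tracially stable.}

\medskip
\noindent\textbf{Proposition \ref{sharp}.} \textit{Without tracial exactness, all four parts of the Main Theorem fail.}
\medskip

The first of these rests on the non-hyperlinear groups of Alekseev, Liu and Thom \cite{ALT,Th}. We do not obtain a criterion for $W^*$-factor tracial stability of exact algebras that have non-embeddable traces.

In section 5 we give two applications. For a finitely generated amenable group $G$, the algebra $C^*(G)$ is $C^*$-tracially stable exactly when $G$ is Hilbert--Schmidt stable and all the spaces $\Hom(G,U(n))$ are connected. Also, RR0- and $C^*$-tracial stability pass to maximal tensor products when one factor is tracially exact.

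\section{Preliminaries}

Throughout, $A$ is a separable unital $C^*$-algebra. Homomorphisms are unital $*$-homomorphisms unless we say otherwise, traces are tracial states, and characters are homomorphisms to $\C$. We write $\otimes$ for the minimal tensor product, ucp for unital completely positive, $\tr$ for the normalized trace of $M_n$, and $R$ for the hyperfinite II$_1$ factor.

\medskip
\noindent\textbf{1.1. Ultraproducts and traces.}

Fix a free ultrafilter $\omega$ on $\mathbb N$. For unital $C^*$-algebras $B_i$ with traces $\rho_i$, the tracial ultraproduct $\prod^\omega(B_i,\rho_i)$ is the quotient of $\prod B_i$ by the sequences with $\lim_\omega\rho_i(b_i^*b_i)=0$. It is a von Neumann algebra, and $\lim_\omega\rho_i$ is a faithful normal trace on it \cite{HL}.

A homomorphism $\pi:A\to\prod^\omega(B_i,\rho_i)$ \emph{lifts} if there are homomorphisms $\pi_i:A\to B_i$, for $i$ in a set belonging to $\omega$, with $\pi(a)=(\pi_i(a))_\omega$ for all $a$. Tracial stability can be tested on this one ultrafilter \cite[Lemma 2.3]{HS}. We often use that a pointwise $\|\cdot\|_2$-limit of homomorphisms that lift also lifts \cite[Lemma 2.2]{HS}.

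For a trace $\tau$ on $A$, let $M_\tau=\pi_\tau(A)''$, where $\pi_\tau$ is the GNS representation. If $\pi$ maps $A$ to a von Neumann algebra with a faithful normal trace $\rho$, then $\pi(A)''\cong M_{\rho\circ\pi}$. We call $\tau$ \emph{hyperfinite} if $M_\tau$ is hyperfinite, or equivalently injective \cite{Co}. We call $\tau$ \emph{embeddable} if it is induced by a homomorphism to an ultraproduct of matrix algebras. Hyperfinite traces and approximable traces are embeddable.

\medskip
\noindent\textbf{1.2. Background theorems.}

\begin{theorem}[{see \cite[Theorem 1.1]{HS} and \cite{Ju}}]\label{unique}
Two homomorphisms from $A$ to a tracial ultraproduct of finite factors that induce the same hyperfinite trace are unitarily equivalent. The unitary can be represented by a sequence of unitaries.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.3 and Lemma 3.7]{HS}}]\label{HSnec}
Every embeddable trace on a matricially tracially stable algebra is approximable.
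\end{theorem}

For a unital $C^*$-algebra $F$ put
\[
\cone(F)=\{f\in C([0,1],F):f(0)\in\C1\}.
\]

\begin{theorem}[{\cite[Chapter 10]{Lo}}]\label{projective}
If $F$ is finite-dimensional, every homomorphism from $\cone(F)$ to a quotient of a unital $C^*$-algebra $D$ lifts to a homomorphism to $D$.
\end{theorem}

\section{Tracially exact $C^*$-algebras}

We say that $A$ is \emph{tracially exact} if the following holds for every unital $C^*$-algebra $B$ and closed ideal $J\subset B$: every state on $A\otimes B$ that is tracial on $A\otimes1$ and vanishes on $1\otimes J$ factors through $A\otimes(B/J)$.

\begin{lemma}
Exact algebras and tracially nuclear algebras are tracially exact.
\end{lemma}

\begin{proof}
The GNS construction for such a state gives commuting representations $\pi$ of $A$ and $\theta$ of $B$, with a jointly cyclic vector $\xi$. Since $\theta(J)\xi=0$ and $J$ is an ideal, $\theta(J)=0$.

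If $A$ is exact, the kernel of $A\otimes B\to A\otimes(B/J)$ is $A\otimes J$, and the state vanishes there.

Let $A$ be tracially nuclear and let $\tau$ be the restriction of the state to $A$. An element of $\pi(A)''$ that vanishes on $\pi(A)\xi$ vanishes on $\theta(B)\pi(A)\xi$, so it is zero. Hence $\pi(A)''\cong M_\tau$ is injective, and therefore semidiscrete. So the product map on $\pi(A)''\odot\pi(A)'$ is continuous for the minimal norm \cite[Theorems 3.8.5 and 9.3.3]{BO}. As $\theta$ induces a homomorphism $B/J\to\pi(A)'$, the state factors through $A\otimes(B/J)$.
\end{proof}

We need two sufficient conditions for a trace to be hyperfinite. For exact algebras the first is due to Brown \cite{Br}.

\begin{proposition}\label{first}
Every approximable trace on a tracially exact algebra is hyperfinite.
\end{proposition}

\begin{proof}
Let $\tau=\lim\tr\circ\sigma_n$. Put $W=\prod M_n$, let $W/J$ be the tracial ultraproduct with trace $\rho$, and let $\pi=(\sigma_n)_\omega$. Since $x\otimes y^\op\mapsto\tr(xy)$ is a state on $M_n\otimes M_n^\op$, the formula
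\[
a\otimes w^\op\mapsto\lim_\omega\tr(\sigma_n(a)w_n)
\]
defines a state on $A\otimes W^\op$. By tracial exactness it factors through $A\otimes(W/J)^\op$. Put $M=\pi(A)''\cong M_\tau$. Then $a\otimes y^\op\mapsto\rho(\pi(a)y)$ is a state on $A\otimes M^\op$. Its GNS representation is given by left and right multiplication on $H=L^2(M)$. Thus $a\otimes T\mapsto\pi(a)T$ defines a homomorphism $A\otimes M'\to B(H)$.

By Arveson's theorem this extends to a ucp map $\mu:A\otimes B(H)\to B(H)$. The multiplicative domain of $\mu$ contains $A\otimes1$, so $T\mapsto\mu(1\otimes T)$ is a conditional expectation of $B(H)$ onto $M'$. Hence $M'$, and so $M$, is injective.
\end{proof}

The second condition is a weak form of the local lifting property. That the local lifting property itself makes an exact algebra nuclear is proved in \cite{L1,L2}. Like \cite{L1}, we test against the regular representation of a free group. We give a full proof because our hypothesis concerns only one trace and its $2$-norm.

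Write $g_1,\dots,g_k$ for the generators of the free group $\F_k$, $|g|$ for word length, and $\lambda$ for the regular representation. By Fell's absorption principle and Kesten's computation of the spectral radius, any unitaries $a_1,\dots,a_k$ satisfy
\begin{equation}\label{kesten}
\Big\|\sum_{j=1}^k\big(a_j\otimes\lambda(g_j)+a_j^*\otimes\lambda(g_j)^*\big)\Big\|=2\sqrt{2k-1}.
\end{equation}

\begin{lemma}\label{free}
Let $N$ be a non-injective von Neumann algebra with a faithful normal trace. There are a nonzero central projection $p\in N$, an integer $k$, unitaries $v_1,\dots,v_k\in pN$ and a ucp map $\Phi:L(\F_k)\to pN$ with
\[
\Phi(\lambda(g_j))=\frac2{\sqrt k}\,v_j,\qquad 1\le j\le k.
\]
\end{lemma}

\begin{proof}
By the Connes--Haagerup criterion \cite[Lemma 2.2]{H85}, there are a nonzero central projection $p$ and unitaries $u_1,\dots,u_n$ in $M=pN$ with $\|\frac1n\sum u_j\otimes\bar u_j\|<1$ in $M\otimes\overline M$. Expanding a high power of this average gives $k\ge4$ and unitaries $v_1,\dots,v_k\in M$ with $\|\sum v_j\otimes\bar v_j\|\le k/16$. Hence
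\[
S=\sum_{j=1}^k(v_j\otimes\bar v_j+v_j^*\otimes\bar v_j^*)
\]
has norm at most $k/8$.

Let $\rho$ be the normalized trace of $M$, and define $v:\F_k\to U(M)$ by $v(g_j)=v_j$. The number $(\rho\otimes\bar\rho)(S^r)$ is the sum of $|\rho(v(w))|^2$ over all words $w$ of length $r$ in the $g_j^{\pm1}$. Keeping only reduced words gives
\[
\sum_{|g|=r}|\rho(v(g))|^2\le(k/8)^r.
\]

Put $c=2/\sqrt k\le1$. The function $c^{|g|}$ is positive definite \cite{H79}, so there is a ucp map $\Phi_0:C^*(\F_k)\to M$ with $\Phi_0(g)=c^{|g|}v(g)$. Moreover
\[
\sum_{g\in\F_k}|\rho(\Phi_0(g))|^2\le\sum_{r\ge0}(4/k)^r(k/8)^r=2.
\]
By Godement's theorem \cite[13.8.6]{Di}, a square-summable positive definite function has the form $\langle\lambda(g)\eta,\eta\rangle$. So $\rho\circ\Phi_0$ is a vector state of $\lambda$.

Extend $\Phi_0$ normally to $C^*(\F_k)^{**}$, and let $z$ be the central projection corresponding to $\lambda$, so that $zC^*(\F_k)^{**}\cong L(\F_k)$. Then $\rho(\Phi_0(1-z))=0$, whence $\Phi_0(1-z)=0$. By the Schwarz inequality, $\Phi_0(x)=\Phi_0(zx)$ for all $x$. The restriction of $\Phi_0$ to $zC^*(\F_k)^{**}$ is the required map.
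\end{proof}

\begin{proposition}\label{second}
Let $\tau$ be a trace on a tracially exact algebra $A$. Suppose there are a homomorphism $\beta:C^*(\F_\infty)\to A$ and ucp maps $\psi_i:A\to C^*(\F_\infty)$ with
\[
\lim_\omega\|\beta(\psi_i(a))-a\|_{2,\tau}=0,\qquad a\in A.
\]
Then $\tau$ is hyperfinite.
\end{proposition}

\begin{proof}
Suppose not, and apply Lemma \ref{free} to $M_\tau$. Let $\rho$ be the normalized trace of $M=pM_\tau$ and put $\pi(a)=p\pi_\tau(a)$.

Since $\F_k$ is residually finite, $L(\F_k)$ embeds, preserving the trace, in an ultraproduct $W/J$ of matrix algebras, where $W=\prod M_{n_i}$. Let $\Psi:W\to M$ be the composition of the quotient map, the conditional expectation onto $L(\F_k)$, and $\Phi$.

Left multiplication by $\pi\beta(d)$ and right multiplication by $\Psi(w)$ on $L^2(M)$ define ucp maps on $C^*(\F_\infty)$ and $W^\op$ with commuting ranges. Therefore
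\[
d\otimes w^\op\mapsto\rho(\pi\beta(d)\Psi(w))
\]
is a state on $C^*(\F_\infty)\otimes_{\max}W^\op$. As $W^\op$ is injective, this tensor product equals the minimal one by Kirchberg's theorem \cite[Section 13.2]{BO}. Compose the state with $\psi_i\otimes\mathrm{id}$ and take the limit along $\omega$. This shows that $a\otimes w^\op\mapsto\rho(\pi(a)\Psi(w))$ is a state on $A\otimes W^\op$.

This state is tracial on $A$ and vanishes on $J^\op$, so it factors through $A\otimes(W/J)^\op$. By restriction,
\[
a\otimes y^\op\mapsto\rho(\pi(a)\Phi(y))
\]
is a state on $A\otimes L(\F_k)^\op$. Identify $L(\F_k)$ with its opposite by $\lambda(g)\mapsto\lambda(g^{-1})^\op$. Then \eqref{kesten} gives, for all unitaries $a_j\in A$,
\[
\frac4{\sqrt k}\sum_{j=1}^k\operatorname{Re}\rho(\pi(a_j)v_j^*)\le2\sqrt{2k-1}.
\]
Write $v_j=e^{ix_j}$ with $x_j$ self-adjoint. Applying Kaplansky's density theorem to $x_j$, we can choose unitaries $a_j$ with $\pi(a_j)$ arbitrarily close to $v_j$ in $2$-norm. Thus $4\sqrt k\le2\sqrt{2k-1}$, which is false.
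\end{proof}

\section{Matricial tracial stability}

\begin{theorem}\label{matricial}
A tracially exact algebra $A$ is matricially tracially stable if and only if all its embeddable traces are approximable.
\end{theorem}

\begin{proof}
Necessity is Theorem \ref{HSnec}. For sufficiency we follow \cite{HS}. Let $\pi:A\to\prod^\omega(M_{k_i},\tr)$ induce the trace $\tau$. If $k_i=k$ on a set in $\omega$, the ultraproduct is $M_k$ and $\pi$ lifts to a constant sequence.

Otherwise $k_i\to\infty$ along $\omega$. Choose $\sigma_n:A\to M_n$ with $\tr\circ\sigma_n\to\tau$. Then $(\sigma_{k_i})_\omega$ also induces $\tau$, which is hyperfinite by Proposition \ref{first}. By Theorem \ref{unique}, suitable unitary conjugates of the $\sigma_{k_i}$ lift $\pi$.
\end{proof}

The equivalence with $W^*$-factor tracial stability does not extend in the same way.

\begin{theorem}\label{notfactor}
There is a separable unital exact $C^*$-algebra that is matricially tracially stable but not $W^*$-factor tracially stable.
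\end{theorem}

\begin{proof}
Let $K$ be a finite field and consider the Kun--Thom pair
\[
H=\mathrm{EL}_3(K[x_1,x_2,x_3])\ \subset\ G=\mathrm{EL}_3(K[x_1^{\pm1},x_2^{\pm1},x_3^{\pm1}])\rtimes\mathrm{SL}_3(\Z).
\]
The double $G*_HG$ is not hyperlinear, by \cite{ALT} and \cite[Theorem 1.3]{Th}. Put
\[
\Lambda=(G*_HG)*\Z,\qquad A=\C\oplus C^*_r(\Lambda\times\F_2).
\]
Linear groups are exact \cite{GHW}, and exactness of groups is preserved by extensions \cite{KW} and amalgamated free products \cite{Dy}. So $A$ is exact.

The canonical trace is the only trace on $C^*_r(\Lambda)$ \cite{Av}, and it is not embeddable. A nonzero corner of a matrix ultraproduct is again a matrix ultraproduct. Hence every homomorphism from $A$ to a matrix ultraproduct kills the second summand. It is then a character times the identity, so it lifts.

Now take representations $u_i:\F_2\to U(n_i)$ with $\tr(u_i(g))\to0$ for $g\ne e$, and consider the II$_1$ factors $N_i=L(\Lambda)\otimes M_{n_i}$ with traces $\rho_i$. The representation $(s,g)\mapsto(\lambda(s)\otimes u_i(g))_\omega$ induces the canonical trace of $\Lambda\times\F_2$. It therefore gives a homomorphism $\pi:A\to\prod^\omega(N_i,\rho_i)$ that kills the first summand.

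Suppose $(\pi_i)$ lifts $\pi$. Left multiplication by $\pi_i(C^*_r(\F_2))$ and right multiplication by $1\otimes M_{n_i}$ give a possibly non-unital representation of $C^*_r(\F_2)\otimes M_{n_i}^\op$ on $L^2(N_i)$. By \eqref{kesten},
\[
\Big|\sum_{|g|=1}\rho_i\big(\pi_i(\lambda(g))\,(1\otimes u_i(g))^*\big)\Big|\le2\sqrt3.
\]
The left side tends to $4$ along $\omega$, a contradiction.
\end{proof}

\section{RR0-tracial stability}

Let $\mathcal S$ be the class of simple unital $C^*$-algebras of real rank zero.

\subsection{A necessary condition}

\begin{theorem}\label{necessary}
If $A$ is tracially exact and $\mathcal S$-tracially stable, then $A$ is tracially nuclear.
\end{theorem}

\begin{proof}
Let $\tau$ be a trace on $A$. Put $D=C^*(\F_\infty)$ and choose a surjection $\beta:D\to A$. Being separable and residually finite-dimensional \cite[Theorem 7.4.1]{BO}, $D$ has a faithful trace $\rho_0$. So the traces
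\[
\rho_i=(1-\tfrac1i)\,\tau\circ\beta+\tfrac1i\,\rho_0,\qquad i\ge1,
\]
are faithful.

Let $B_i$ be the reduced free product of $(D,\rho_i)$ and infinitely many copies of the CAR algebra with its trace. We denote the free product trace by $\rho_i$ as well. The algebra $B_i$ is simple \cite{Av}. By \cite[Theorem 2.1]{DR}, a reduced free product with respect to faithful traces has real rank zero if infinitely many of the factors contain a unitary of trace zero and the trace has dense range on $K_0$. Hence $B_i\in\mathcal S$. Let $E_i:B_i\to D$ be the canonical trace-preserving conditional expectation onto the first factor.

The constant embedding $D\to\prod^\omega(B_i,\rho_i)$ induces the trace $\tau\circ\beta$, so it vanishes on $\ker\beta$. It thus defines a homomorphism on $A$, which lifts to homomorphisms $\pi_i:A\to B_i$. Put $\psi_i=E_i\circ\pi_i$. For $a=\beta(d)$ and $i\ge2$, the inequality $\tau\circ\beta\le2\rho_i$ gives
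\[
\|\beta(\psi_i(a))-a\|_{2,\tau}\le\sqrt2\,\|\psi_i(a)-d\|_{2,\rho_i}\le\sqrt2\,\|\pi_i(a)-d\|_{2,\rho_i}.
\]
The right side tends to $0$ along $\omega$. By Proposition \ref{second}, $\tau$ is hyperfinite.
\end{proof}

\subsection{Finite-dimensional approximation and lifting}

\begin{lemma}\label{approx}
Suppose all embeddable traces on $A$ are approximable. Let $\pi$ be a homomorphism from $A$ to a von Neumann algebra with a faithful normal trace, and assume $\pi(A)''$ is hyperfinite. Then $\pi$ is a pointwise $\|\cdot\|_2$-limit of homomorphisms $A\to\pi(A)''$ with finite-dimensional range.
\end{lemma}

\begin{proof}
First consider a homomorphism $\theta:A\to R$. Its trace is hyperfinite, hence embeddable, hence the limit of the traces of homomorphisms $\sigma_n:A\to M_n\subset R$. By Theorem \ref{unique} in $R^\omega$, the map $\theta$ is a pointwise $2$-norm limit of unitary conjugates of the $\sigma_n$. So homomorphisms with finite-dimensional range are dense among all homomorphisms $A\to R$.

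Put $R_n=M_n$ and $R_\infty=R$. By the structure of finite hyperfinite von Neumann algebras with separable predual,
\[
\pi(A)''=\bigoplus_{n\in I}L^\infty(X_n,\mu)\,\overline\otimes\,R_n.
\]
Here $I\subset\mathbb N\cup\{\infty\}$, each $X_n$ has positive measure, and the trace is given by the probability measure $\mu$ on $X=\bigsqcup X_n$. As $A$ is separable, $\pi$ is a measurable field of homomorphisms $\pi_x:A\to R_n$, $x\in X_n$.

We next choose homomorphisms $\kappa_n:A\to R_n$, $n\in I$, that all factor through one finite-dimensional quotient of $A$. The trace induced by $\pi$ is approximable, so there is a homomorphism $A\to M_m\oplus M_{m+1}$ for some $m$. The latter algebra maps unitally to $R_n$ whenever $m^2\le n\le\infty$, and this defines $\kappa_n$ for such $n$. For each of the finitely many other $n\in I$, take any $\pi_x$ with $x\in X_n$.

Fix contractions $a_1,\dots,a_s\in A$ and $\varepsilon>0$. Each $R_n$ is separable in $2$-norm. So for each $n\in I$ there is a sequence of homomorphisms $A\to R_n$ with finite-dimensional range such that every $\pi_x$, $x\in X_n$, is within $\varepsilon$ of one of them on $a_1,\dots,a_s$. Let $\sigma_x$ be the first such homomorphism. The map $x\mapsto\sigma_x$ is measurable and countably valued. It therefore takes finitely many values on a set $Y$ with $\mu(X\setminus Y)<\varepsilon^2$.

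Redefine $\sigma_x=\kappa_n$ for $x\in X_n\setminus Y$. The field $(\sigma_x)$ now defines a homomorphism $\sigma:A\to\pi(A)''$ whose kernel has finite codimension, and $\|\sigma(a_l)-\pi(a_l)\|_2^2\le5\varepsilon^2$ for all $l$.
\end{proof}

The following standard construction will be used again in section 5. Let $q:D\to N$ be a surjective homomorphism. Let $F\subset N$ be a unital finite-dimensional subalgebra with matrix units $e^j_{rs}$, where $j$ labels the simple summands. By Theorem \ref{projective} there is a homomorphism
\begin{equation}\label{Theta}
\Theta:\cone(F)\to D,\qquad q\circ\Theta=\ev_1.
\end{equation}
Put $f(t)=\min(2t,1)$, $g(t)=\max(2t-1,0)$, and
\[
v^j_r=\Theta(fe^j_{r1}),\qquad h_j=\Theta(ge^j_{11}).
\]
Since $fg=g$, we have
\begin{equation}\label{units}
q(v^j_r)=e^j_{r1},\qquad q(h_j)=e^j_{11},\qquad (v^j_r)^*v^l_sh_l=\delta_{jl}\delta_{rs}h_l.
\end{equation}

\begin{lemma}\label{liftF}
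If $D$ has real rank zero, there is a possibly non-unital $*$-homomorphism $\psi:F\to D$ with $q\circ\psi=\mathrm{id}_F$.
\end{lemma}

\begin{proof}
Real rank zero passes to hereditary subalgebras and allows projections to be lifted from quotients \cite{BP}. So there are projections $p_j\in\overline{h_jDh_j}$ with $q(p_j)=e^j_{11}$. By \eqref{units}, the elements $\psi(e^j_{rs})=v^j_rp_j(v^j_s)^*$ are matrix units that lift the $e^j_{rs}$.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{RR0}
Let $A$ be tracially exact with at least one trace.
\begin{enumerate}
\item $A$ is $\mathcal S$-tracially stable if and only if all its traces are approximable.
\item $A$ is RR0-tracially stable if and only if all its traces are approximable and it has a character.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Necessity.} In both cases $A$ is $\mathcal S$-tracially stable. By Theorem \ref{necessary} all its traces are hyperfinite, hence embeddable. Since $\mathcal S$ contains the matrix algebras, they are approximable by Theorem \ref{HSnec}.

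In case (2) we argue as in \cite[Proposition 2.6]{HS}. Give $\C\oplus M_i$ the trace concentrated on $M_i$. There is a homomorphism from $A$ to the ultraproduct of these algebras, because $A$ has an approximable trace. The first component of a lift is a character.

\emph{Sufficiency.} Let $\pi:A\to N=\prod^\omega(B_i,\rho_i)$, with $B_i$ in the relevant class. In case (1), if the $B_i$ are finite-dimensional on a set in $\omega$, they are matrix algebras and Theorem \ref{matricial} applies. So in that case we may assume they are all infinite-dimensional.

By Proposition \ref{first}, $\pi(A)''$ is hyperfinite. By Lemma \ref{approx}, it is enough to lift a homomorphism $\sigma:A\to F$, where $F\subset N$ is a unital finite-dimensional subalgebra. The product $D=\prod B_i$ has real rank zero, since the coordinates of a self-adjoint element can be approximated within $\varepsilon$ by self-adjoint elements with spectra in one finite subset of $\varepsilon\Z$. Take $\psi=(\psi_i)$ from Lemma \ref{liftF} and put $e_i=1-\psi_i(1)$. Then $\lim_\omega\rho_i(e_i)=0$. It remains to find homomorphisms $\kappa_i:A\to e_iB_ie_i$ whenever $e_i\neq0$, because the maps $\psi_i\circ\sigma+\kappa_i$ will then lift $\sigma$.

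In case (2), use the character. In case (1), we use Zhang's theorem \cite[Theorem I]{Zh}; see also \cite[Section 5]{PR}. It says that, for any $r$, a nonzero projection in a non-elementary simple $C^*$-algebra of real rank zero is an orthogonal sum of $2^r$ equivalent projections and one more projection subequivalent to them. Hence $M_{2^r}\oplus M_{2^r+1}$ maps unitally to $e_iB_ie_i$. For large $r$ the algebra $A$ has representations of dimensions $2^r$ and $2^r+1$, and this gives $\kappa_i$.
\end{proof}

\begin{corollary}
Let $A$ be tracially exact with at least one trace, and suppose all its traces are embeddable. Then matricial, $W^*$-factor and $\mathcal S$-tracial stability are equivalent. Tracial stability for finite-dimensional algebras, for von Neumann algebras and for algebras of real rank zero are also equivalent.
\end{corollary}

\begin{proof}
The classes in each list increase. Stability for the smallest class makes all traces approximable, by Theorem \ref{HSnec}. In the second list it also gives a character, by the argument above. Now apply Theorem \ref{RR0}.
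\end{proof}

\section{$C^*$-tracial stability}

A homomorphism $A\to F$ is homotopic to one with range $\C1$ exactly when it has the form $\ev_1\circ\gamma$ for a homomorphism $\gamma:A\to\cone(F)$. So $A$ is matricially connected if and only if, for every finite-dimensional $F$, maps of this form are dense among the homomorphisms $A\to F$.

\begin{theorem}\label{Cstar}
Let $A$ be tracially exact with at least one trace. The following are equivalent:
\begin{enumerate}
\item $A$ is $C^*$-tracially stable.
\item All traces on $A$ are approximable and $A$ is matricially connected.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. The traces are approximable by Theorem \ref{RR0}. Let $\sigma:A\to F$ with $F$ finite-dimensional, and let $\rho$ be a faithful trace on $F$. The map $(f_i)\mapsto\lim_\omega f_i(1)$ identifies $\prod^\omega(\cone(F),\rho\circ\ev_1)$ with $F$. A lift of $\sigma$ consists of homomorphisms $\gamma_i:A\to\cone(F)$ with $\ev_1\circ\gamma_i\to\sigma$ along $\omega$.

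$(2)\Rightarrow(1)$. Let $\pi:A\to N=\prod^\omega(B_i,\rho_i)$. By Proposition \ref{first} and Lemma \ref{approx}, $\pi$ is a pointwise $2$-norm limit of homomorphisms into unital finite-dimensional subalgebras $F\subset\pi(A)''$. By matricial connectedness we may take these of the form $\ev_1\circ\gamma$, with $\gamma:A\to\cone(F)$. Each such map lifts to $\Theta\circ\gamma:A\to\prod B_i$, with $\Theta$ as in \eqref{Theta}. Hence $\pi$ lifts.
\end{proof}

For $A=C(X)$ all traces are approximable, and homomorphisms to finite-dimensional algebras are sums of point evaluations. Matricial connectedness then says that any finite set of points can be moved slightly so as to lie in one path component. This is the condition of \cite[Theorem 5.3]{HS}. The theorem takes an equally simple form for all type I algebras.

\begin{corollary}
A separable unital type I $C^*$-algebra with a trace is $C^*$-tracially stable if and only if it is matricially connected.
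\end{corollary}

\begin{proof}
Type I algebras are nuclear, so Theorem \ref{Cstar} applies and gives necessity. An extreme trace gives a finite-dimensional representation, so matricial connectedness gives a character. Then all traces are approximable by \cite[Corollary 3.9 and Theorem 3.10]{HS}.
\end{proof}

Recall that a group $G$ is \emph{Hilbert--Schmidt stable} if $C^*(G)$ is matricially tracially stable.

\begin{corollary}
Let $G$ be a finitely generated amenable group. Then $C^*(G)$ is RR0-tracially stable if and only if $G$ is Hilbert--Schmidt stable. It is $C^*$-tracially stable if and only if, in addition, $\Hom(G,U(n))$ is connected for every $n$.
\end{corollary}

\begin{proof}
The algebra $C^*(G)$ is nuclear and has a character, so the first statement follows from Theorems \ref{matricial} and \ref{RR0}. For the second, we show that matricial connectedness is equivalent to connectedness of all the spaces $\Hom(G,U(n))$. These are compact real algebraic sets, so their path components are open and closed.

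If they are all connected, every homomorphism to a finite-dimensional algebra is homotopic to the trivial one. Conversely, given $\sigma\in\Hom(G,U(n))$, apply matricial connectedness to $\sigma\oplus1:C^*(G)\to M_n\oplus\C$. Since path components are open, there is a character $\chi$ such that $\sigma$ is homotopic to $\chi1_n$ and the trivial character is homotopic to $\chi$. So $\sigma$ is homotopic to the trivial representation.
\end{proof}

\begin{example}
The group $\Z\wr\Z$ is generated by $a$ and $t$, subject to the relations that the conjugates $t^nat^{-n}$ commute. It is Hilbert--Schmidt stable \cite{LV}. Given a representation $\sigma$ in $U(n)$, write $\sigma(a)=e^{ix}$ with $x$ a self-adjoint function of $\sigma(a)$. Then $a\mapsto e^{isx}$, $t\mapsto\sigma(t)$ is a path of representations. At $s=0$ we can move $\sigma(t)$ to $1$. So $C^*(\Z\wr\Z)$ is $C^*$-tracially stable.

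The integer Heisenberg group is also Hilbert--Schmidt stable \cite{HS2}. In a two-dimensional representation its central generator acts as $1$ or $-1$, and both occur. So its $C^*$-algebra is RR0-tracially stable but not $C^*$-tracially stable.
\end{example}

The same constructions give a result on tensor products. For commutative $A$ and targets of real rank zero it is \cite[Theorem 2.7]{HS}. For amenable groups and von Neumann targets see \cite{IS}.

\begin{theorem}
Let $\mathcal C$ be the class of all unital $C^*$-algebras, or of those of real rank zero. If $A$ and $B$ are separable, unital and $\mathcal C$-tracially stable, and $A$ is tracially exact, then $A\otimes_{\max}B$ is $\mathcal C$-tracially stable.
\end{theorem}

\begin{proof}
Let $\pi:A\otimes_{\max}B\to N=\prod^\omega(B_i,\rho_i)$ with $B_i\in\mathcal C$. The approximants of $\pi|_A$ used in Theorems \ref{RR0} and \ref{Cstar} take values in $\pi(A)''$, so they commute with $\pi(B)$. We may therefore assume that $\sigma=\pi|_A$ maps into a finite-dimensional algebra $F$ commuting with $\pi(B)$, and has a lift $\tilde\sigma:A\to\prod B_i$ of the following form.

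For the first class, $\tilde\sigma=\Theta\circ\gamma$, where we reparametrize so that each $\gamma(a)$ is constant on $[1/2,1]$. For the second, $\tilde\sigma(a)=\psi(\sigma(a))+\chi(a)(1-\psi(1))$ with $\chi$ a character, and we replace $h_j$ by the projection $p_j$ from Lemma \ref{liftF}. In both cases \eqref{units} holds, and
\begin{equation}\label{action}
\tilde\sigma(a)\,v^j_sh_j=\sum_r\sigma(a)^j_{rs}\,v^j_rh_j,
\end{equation}
where $\sigma(a)^j_{rs}$ are the matrix entries of $\sigma(a)$.

A subscript $i$ will denote the $i$-th coordinate. By \eqref{units}, the map
\[
\Xi_i:\bigoplus_j\overline{h_{j,i}B_ih_{j,i}}\to B_i,\qquad (x_j)\mapsto\sum_{j,r}v^j_{r,i}\,x_j\,(v^j_{r,i})^*,
\]
is a possibly non-unital $*$-homomorphism. By \eqref{action} and its adjoint, its range commutes with $\tilde\sigma_i(A)$. Let $C_i\subset B_i$ be generated by this range and $1$. Then $C_i\in\mathcal C$, as $\mathcal C$ is unaffected by passing to hereditary subalgebras, finite sums and quotients and then adjoining a unit.

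If $y=(y_i)_\omega\in F'\cap N$, the elements $\Xi_i((h_{j,i}y_ih_{j,i})_j)$ represent $\sum_{j,r}e^j_{r1}ye^j_{1r}=y$. Hence $\pi(B)\subset\prod^\omega(C_i,\rho_i)$, and $\pi|_B$ lifts to homomorphisms $B\to C_i$. These commute with the $\tilde\sigma_i$, and together they lift $\pi$.
\end{proof}

Finally, a modification of an example from \cite{HS} shows that none of the criteria holds for all $C^*$-algebras.

\begin{proposition}\label{sharp}
There is a separable unital matricially connected $C^*$-algebra that has a character, has only approximable traces, and is not matricially tracially stable. Thus, without tracial exactness, all four parts of the Main Theorem fail.
\end{proposition}

\begin{proof}
The proof of \cite[Theorem 4.6]{HS} gives a separable unital algebra $E\subset\prod_{n\ge1}M_n$ that is not matricially tracially stable and whose traces are all limits of finite-dimensional traces. Its first coordinate is a character $\chi$.

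Let $A=\cone(E)$. The identity of $A$ is homotopic to the character $\ev_0$, so $A$ is matricially connected. Every extreme trace on $A$ is multiplicative on the center, so it factors through some $\ev_t$. Hence all traces on $A$ are limits of finite-dimensional traces. They are approximable by \cite[Lemma 3.7]{HS}.

Let $\pi$ be a homomorphism from $E$ to a matrix ultraproduct that does not lift, and suppose $(\sigma_i)$ lifts $\pi\circ\ev_1$. Each $\sigma_i$ is a direct sum of copies of $\ev_0$ and of representations $\theta\circ\ev_t$, where $t>0$ and $\theta$ is a representation of $E$. Replacing these summands by $\chi$ and $\theta$, respectively, gives a representation $\pi_i$ of $E$. With $h(t)=t1$ we have $\sigma_i(ha)=\sigma_i(h)\pi_i(a)$ for $a\in E$. Since $(\sigma_i(h))_\omega=1$, the $\pi_i$ lift $\pi$, a contradiction.
\end{proof}

\noindent\textbf{Remark.} For a tracially exact algebra, approximability of all traces implies $W^*$-factor tracial stability, which implies matricial tracial stability. Theorem \ref{notfactor} shows that the second implication cannot be reversed. We leave open whether the first can. The proof of Theorem \ref{necessary} does not settle this, since its test algebras are not von Neumann algebras.

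\end{document}
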